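# The speed of Cantor Julia sets along external rays at Collet–Eckmann parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kawahira proved that points of the Julia set of $z^2+c$ move with speed $O(|c-a|^{-1/2})$ as $c$ tends to a semi-hyperbolic parameter $a$ along an external ray. We find the exact asymptotics of the maximal speed at every Collet–Eckmann parameter of the family $z^d+c$, with no assumption on recurrence. This covers all rays outside a set of angles of Hausdorff dimension zero. Among these parameters, the Chen–Kawahira inequality holds precisely at the semi-hyperbolic ones. We also prove that the motion always lands, with a sharp rate, and we answer the Collet–Eckmann case of a question of Graczyk and Świątek.

## 1. Introduction

Fix $d\ge2$. Let $f_c(z)=z^d+c$, let $J_c$ be its Julia set, and let $M$ be the connectedness locus. For $c\notin M$, every point $z(c)\in J_c$ moves holomorphically. Put
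$$V(c)=\sup_{z(c)\in J_c}\Big|\frac{dz(c)}{dc}\Big|,\qquad \Delta(c)=\operatorname{dist}(c,M).$$

A parameter $a\in\partial M$ is *Collet–Eckmann* (CE) if $|Df_a^n(a)|$ grows exponentially. It is *semi-hyperbolic* if $0$ belongs to $J_a$ and is not recurrent. Semi-hyperbolic parameters are CE, but they have harmonic measure zero. In contrast, almost every parameter ray lands at a CE parameter [GŚ1, Sm], and the exceptional angles have Hausdorff dimension zero [Sm].

### Previous results

The main theorem of Chen and Kawahira [CK1] states that, along a ray landing at a semi-hyperbolic parameter $a$,
$$V(c)=O\big(|c-a|^{-(1-1/d)}\big).\tag{1.1}$$
They prove this for $d=2$, note that the proof extends to all degrees, and check optimality at $a=-2$. They deduce that the motion converges to a semiconjugacy. Their later papers [CK2, CK3] treat $a=-2$ and the approach to parabolic parameters from inside $M$. At recurrent parameters, the only bound I know is the general estimate $V=O(1/\Delta)$ of [CK1, Proposition 3.1].

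Rivera-Letelier [RL1] proved the similarity of $M$ and $J_a$ at semi-hyperbolic parameters. Graczyk and Świątek proved it at almost every parameter for harmonic measure; see [GŚ2]. For almost every parameter, they showed that the ratio of the lengths of corresponding tails of the dynamic and parameter rays tends to $|T|$, with $T$ defined below. They asked whether this holds for all CE parameters, or even for all summable ones [GŚ2, §1.3]. Aspenberg, Bylund and Cui [ABC] proved that every CE parameter is a density point of $\mathbb C\setminus M$.

### New results

Throughout, $a$ is a CE parameter, $f=f_a$ and $J=J_a$. Define
$$T=\sum_{n\ge0}\frac1{Df^n(a)},\qquad \Lambda=\sup\Big\{\frac1{|Df^n(y)|}: n\ge0,\ f^n(y)=0\Big\}.$$
Levin [Le] proved that $T\ne0$. We have $1\le\Lambda<\infty$ by Section 3.

**Theorem A.** *As $c\to a$ along any parameter ray landing at $a$,*
$$V(c)\sim\frac{\Lambda\,|T|^{1/d}}{d}\,\Delta(c)^{-(1-1/d)},\qquad \operatorname{dist}(c,J_c)\sim|T|\,\Delta(c).\tag{1.2}$$
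*More generally, there is $\beta>0$ such that (1.2) holds as $c\to a$ in the region $\{c\notin M:\Delta(c)\ge|c-a|^{1+\beta}\}$.*

For example, if $d=2$ and $a=-2$, then $T=2/3$ and $\Lambda=1$. So $V(c)\sim(6|c+2|)^{-1/2}$ along the real ray.

Let $\Gamma(t)$, $t>0$, be a parameter ray landing at $a$, and let $\gamma(t)$ be the dynamic ray of $f$ with the same angle $\theta$. Both are parametrized by potential. Put $\rho(t)=\sup_{0<s\le t}|\Gamma(s)-a|$.

**Theorem B.**

1. *The ray $\gamma$ lands at $a$, and*
$$\lim_{t\to0}\frac{\gamma(t)-a}{\Gamma(t)-a}=\lim_{t\to0}\frac{\gamma'(t)}{\Gamma'(t)}=T.$$
*The tails $\gamma(0,t]$ and $\Gamma(0,t]$ have finite lengths, whose ratio tends to $|T|$.*
2. *There are $A,C>0$ such that $\rho(t)\le C\,\Delta(\Gamma(t))\log^A(1/\rho(t))$ for small $t$.*

Part 1 answers the question of Graczyk and Świątek for CE parameters. The summable case is not treated here. For almost every parameter, a bound stronger than part 2 is stated in [GŚ2]; what is new here is that no CE parameter is excluded.

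**Theorem C.** *For $c$ on the ray and close to $a$,*
$$C^{-1}\le V(c)\,|c-a|^{1-1/d}\le C\log^A\frac1{|c-a|}.$$
*The middle expression is bounded if and only if $a$ is semi-hyperbolic.*

Thus we recover (1.1), with a matching lower bound. We also see that (1.1) is false on almost every ray, so the use of $\Delta(c)$ in Theorem A is essential.

**Theorem D.** *Let $\pi_t:J_{\Gamma(1)}\to J_{\Gamma(t)}$ be the conjugacies given by the motion along the ray. As $t\to0$, they converge uniformly to a surjective semiconjugacy $\pi_0:J_{\Gamma(1)}\to J$, and*
$$\sup_{0<s\le t}\|\pi_s-\pi_0\|_\infty\asymp\rho(t)^{1/d}.$$

The proof in [CK1] uses the hyperbolicity of the $\omega$-limit set of $0$, which is unavailable here. Instead we show that a return to the disc of radius $\delta$ about $0$ gains an extra factor $\delta^{-\alpha}$ in the derivative. This gain lets expansion survive perturbation somewhat below the natural scale $|c-a|^{1/d}$. We then show that the rays lose only a logarithmic factor against that scale.

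## 2. Background

Write $D_r=D(0,r)$. Constants, including those in $\lesssim$ and $\asymp$, depend only on $d$ and $a$ unless indicated. Orbits are written $z_0,z_1,\dots$. We put $\varepsilon=|c-a|$ and
$$h(c)=\operatorname{dist}(c,J_c)=\operatorname{dist}(0,J_c)^d.$$

**Rays** (see [DH]). Let $G_c$ be the Green function of $f_c$. The inverse Böttcher map $\Psi_c$ is univalent on $\{|\zeta|>e^{G_c(0)}\}$. The ray $\gamma_{c,\vartheta}(s)=\Psi_c(e^{s+2\pi i\vartheta})$ extends to smaller $s>0$ until it meets an iterated preimage of $0$, if it ever does. It is defined on an open set of pairs $(c,s)$, is holomorphic in $c$, and satisfies
$$f_c(\gamma_{c,\vartheta}(s))=\gamma_{c,d\vartheta}(ds).$$
The Green function of $M$ is $G_M(c)=G_c(c)$. The point $c=\Gamma_\vartheta(t)$ of the parameter ray is characterized by $c=\gamma_{c,\vartheta}(t)$.

**CE maps** (see [GSm, PRS]). The set $J$ is connected and equals the filled Julia set. The point $0\in J$ is not periodic. There are $\lambda_0\in(1,2]$ and $r_0,\nu,C>0$ with the following properties.

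- **(F1)** If $f^n(p)=p$, then $|Df^n(p)|\ge\lambda_0^n$.
- **(F2)** For $x\in J$, every component of $f^{-n}(D(x,r_0))$ has diameter at most $C\lambda_0^{-n}$.
- **(F3)** Every ray $\gamma_{a,\vartheta}$ extends continuously to $s=0$, and $\operatorname{diam}\gamma_{a,\vartheta}[0,t]\le Ct^\nu$ for $t\le d$.

We set $\lambda_1=\lambda_0^{1/2}$ and $\lambda=\lambda_0^{1/4}$.

**The velocity formula.** Let $z(c)$ be either a moving point of $J_c$ with $c\notin M$, or a ray point $\gamma_{c,\vartheta}(s)$. Then
$$\frac{dz}{dc}=-\sum_{n\ge1}\frac1{Df_c^n(z)},\qquad\text{so}\qquad \frac{d}{dc}(c-z)=T_c(z):=\sum_{n\ge0}\frac1{Df_c^n(z)}.\tag{2.1}$$
For Julia points this is [CK1, Proposition 3.2]. The same proof works for ray points. One iterates $\dot z_{j+1}=f_c'(z_j)\dot z_j+1$ and notes that $\dot z_n/Df_c^n(z)\to0$. Here $\dot z_n$ is bounded because $\Psi_c(\zeta)=\zeta+O(1)$ at infinity, locally uniformly in $c$.

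**Distances.** A positive harmonic function $u$ on $D(c,R)$ satisfies $|\nabla u(c)|\le2u(c)/R$. Together with Koebe's one-quarter theorem, this gives, for $t\le1$,
$$\tfrac14t|\Gamma_\vartheta'(t)|\le\Delta(\Gamma_\vartheta(t))\le2t|\Gamma_\vartheta'(t)|,\qquad t|\gamma_{a,\vartheta}'(t)|\le4\operatorname{dist}(\gamma_{a,\vartheta}(t),J).\tag{2.2}$$
Differentiating $c=\gamma_{c,\vartheta}(t)$ along $c=\Gamma_\vartheta(t)$ gives
$$T_c(c)\,\Gamma_\vartheta'(t)=\gamma_{c,\vartheta}'(t).\tag{2.3}$$
Here $G_c(0)=t/d$, so $s\mapsto\Psi_c(e^{s+2\pi i\vartheta})$ is univalent on $D(t,t/2)$. Hence $h(c)\ge t|\gamma'_{c,\vartheta}(t)|/8$, and therefore
$$h(c)\ge\tfrac1{16}|T_c(c)|\,\Delta(c)\qquad\text{if }0<G_M(c)\le1.\tag{2.4}$$

## 3. Uniform expansion near a CE parameter

### The unperturbed map

The first lemma is a form of Rivera-Letelier's backward contraction [RL2]. We include a proof using Przytycki's shrinking neighbourhoods [P].

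**Lemma 1.** *Let $0<\tau<1$. For all small $\delta$ and all $n\ge1$, any component $W$ of $f^{-n}(D_\delta)$ containing $0$ lies in $D_{\tau\delta}$.*

*Proof.* Put $R_k=(1+\frac1{k+1})\delta$. For $0\le k\le n$, let $U_k$ be the component of $f^{-k}(D_{R_k})$ containing $f^{n-k}(W)$. Then $f(U_k)\subset U_{k-1}$.

Let $m\ge1$ be minimal with $0\in U_m$. The map $f^{m-1}:U_{m-1}\to D_{R_{m-1}}$ is univalent, and $a\in f(U_m)$. By Koebe's distortion theorem and $|f^{m-1}(a)|<2\delta$,
$$\operatorname{diam}f(U_m)\lesssim\frac{m^8\delta}{|Df^{m-1}(a)|}\lesssim\frac{m^8\delta^d}{|Df^m(a)|}.$$
Since $0$ is not periodic, $m\to\infty$ as $\delta\to0$. The CE condition therefore gives $U_m\subset D_{\tau\delta}$ for small $\delta$, independently of $n$.

If $m=n$, we are done. Otherwise $W$ lies in the component of $f^{-(n-m)}(D_\delta)$ containing $0$, and we conclude by induction on $n$. ∎

**Lemma 2.** *There are $\alpha,b,\delta_0\in(0,1)$ with the following property. Let $\delta\le\delta_0$ and $n\ge1$. If an $f$-orbit has $|z_0|,|z_n|\le\delta$ and $|z_j|\ge\delta/4$ for $0<j<n$, then*
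$$n\ge b\log(1/\delta),\qquad |Df^{n-1}(z_1)|\ge\lambda_1^n\,\delta^{1-d-2\alpha}.$$

*Proof.* Let $K=1000$. By Lemma 1, for small $\delta$, every component of $f^{-k}(D_{K\delta})$, $k\ge1$, that contains $0$ lies in $D_{\delta/4}$. So there is a univalent branch $g$ of $f^{-(n-1)}$ on $D_{K\delta}$ with $g(z_n)=z_1$.

The image of $g$ contains the disc about $z_1$ of radius $R=(K-1)\delta|g'(z_n)|/4$. If the image omits $a$, then $R\le|z_1-a|\le\delta^d$. If it contains $a$, then its preimage under $f$ is connected and contains $0$, so that preimage lies in $D_\delta$. Again $R\le\delta^d$.

The distortion of $g$ on $\overline{D_{2\delta}}$ is at most $81$. On that disc we therefore have
$$|g-a|\le\delta^d+243\,\delta|g'(z_n)|<2\delta^d.$$
By Rouché's theorem, $p^d=g(p)-a$ has a solution $p\in D_{2\delta}$. Then $f^n(p)=p$, and (F1) gives
$$\lambda_0^n\le\frac{d|p|^{d-1}}{|g'(p)|}\le C\delta^{d-1}|Df^{n-1}(z_1)|.$$

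The orbit segment stays in $D_3$, where $f'$ is bounded. So the last inequality forces $n\ge b\log(1/\delta)$ for some $b>0$. For small $\alpha$ and $\delta_0$ we then have $\lambda_0^{n/2}\ge C\delta^{-2\alpha}$, which finishes the proof. ∎

**Lemma 3.** *For each $\delta>0$ there is $C(\delta)$ such that $|Df^n(z_0)|\ge\lambda_0^n/C(\delta)$ whenever $|z_j|\ge\delta$ for $0\le j<n$.*

*Proof.* By (F2), choose $r<r_0/2$ so that all components of $f^{-k}(D(x,2r))$, for $x\in J$ and $k\ge0$, have diameter less than $\delta$.

If $\operatorname{dist}(z_m,J)\le r$, then $D(z_m,r)$ pulls back univalently to $z_0$, and (F2) gives $|Df^m(z_0)|\gtrsim r\lambda_0^m$. Take the largest such $m\le n$, or $m=0$ if there is none. The later points are at distance more than $r$ from the filled Julia set. So all but boundedly many of them lie outside $D_3$, where $|f'|>\lambda_0$. Each remaining factor is at least $\delta^{d-1}$. ∎

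### Concatenating returns

A *$\delta$-return* of $f_c$ is an orbit $z_0,\dots,z_n$, $n\ge1$, with $|z_0|,|z_n|\le\delta$ and $|z_j|\ge\delta$ for $0<j<n$. The next proof splits orbits at their closest approaches to $0$, in the spirit of [GSm, LPS].

**Lemma 4.** *Let $\mu>1$, $C_0\ge1$ and $0<\delta\le\bar\delta\le1$. Suppose that $f_c$ satisfies:*

- **(O)** *$|Df_c^n(z_0)|\ge\mu^n/C_0$ whenever $|z_j|\ge\bar\delta$ for $0\le j<n$;*
- **(R)** *$|Df_c^{n-1}(z_1)|\ge\mu^ns^{1-d}$ for every $s$-return with $\delta\le s\le\bar\delta$.*

*Then there is $C=C(C_0,\mu,d)$ such that every orbit with $|z_j|\ge\delta$ for $0\le j<n$ satisfies*
$$|Df_c^n(z_0)|^{-1}\le C\mu^{-n}\delta^{1-d},\tag{E1}$$
$$|Df_c^n(z_0)|^{-1}\le C\mu^{-n}\quad\text{if }|z_n|\le\delta,\tag{E2}$$
$$|Df_c^n(z_0)|^{-1}\le C\mu^{-n}\max\big(1,|z_0-c|/\delta^d\big)^{1-1/d}.\tag{E3}$$

*Proof.* For (E2), let $n_1$ be the first index with $|z_{n_1}|\le\bar\delta$. While $n_i<n$, let $n_{i+1}$ be the first later index with $|z_{n_{i+1}}|\le|z_{n_i}|$. The segment from $n_i$ to $n_{i+1}$ is a $|z_{n_i}|$-return. By (R), the product of $|f_c'(z_j)|$ over $n_i\le j<n_{i+1}$ is at least $\mu^{n_{i+1}-n_i}$. The initial segment is handled by (O).

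Let $z_{-1}$ be a preimage of $z_0$. We first prove (E3) when $|z_{-1}|\le\delta$. Let $n_1$ be the last index in $[-1,n-1]$ with $|z_{n_1}|\le\bar\delta$. While $n_i\ge0$, let $n_{i+1}$ be the last earlier index with $|z_{n_{i+1}}|\le|z_{n_i}|$. By (R), the product over $n_{i+1}<j\le n_i$ is at least $\mu^{n_i-n_{i+1}}$. The final segment is handled by (O).

For (E1), let $s=|z_m|$ be the minimum of $|z_j|$ over $0\le j<n$. If $s\ge\bar\delta$, use (O). Otherwise apply (E2) before time $m$ and the proved case of (E3) after time $m$, both with $s$ in place of $\delta$. The factor at time $m$ is at least $\delta^{d-1}$.

Finally, if $|z_{-1}|>\delta$, then (E3) follows from (E1) applied to the orbit of $z_{-1}$, because $|f_c'(z_{-1})|=d|z_0-c|^{1-1/d}$. ∎

By Lemmas 2 and 3, **the map $f$ satisfies (E1)–(E3) with $\mu=\lambda_1$, uniformly for $0<\delta\le\delta_0$.** In particular, (E2) gives $\Lambda<\infty$.

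### Perturbation

To compare an $f_c$-orbit $(z_j)$ with an $f$-orbit $(y_j)$, put
$$u_j=z_j-y_j,\qquad Q_j=\sum_{k=0}^{d-1}z_j^ky_j^{d-1-k}.$$
Then $u_{j+1}=Q_ju_j+c-a$. If $Q_i,\dots,Q_{n-1}$ are nonzero, it follows that
$$u_i=-(c-a)\sum_{k=1}^{n-i}\frac1{Q_i\cdots Q_{i+k-1}}+\frac{u_n}{Q_i\cdots Q_{n-1}}.\tag{3.1}$$

**Lemma 5.** *There is $\kappa\in(0,1)$ with the following property. Let $\delta\le\delta_0$ and $\varepsilon\le\kappa\delta^d$. Let $z_0,\dots,z_n$ be an $f_c$-orbit with $|z_j|\ge\delta$ for $j<n$. Then there is an $f$-orbit $y_0,\dots,y_n$ with $y_n=z_n$ and*
$$|y_j|\ge\delta/2,\qquad |f'(y_j)|\le\lambda|f_c'(z_j)|\qquad(j<n).$$
*If $|z_0-c|\le\delta^d$, then also $|y_0-a|\le2\delta^d$.*

*Proof.* Starting from $y_n=z_n$, let $y_j$ be an $f$-preimage of $y_{j+1}$ nearest to $z_j$. For a $d$-th root of unity $\omega\ne1$, this choice gives $|1-\omega||y_j|\le2|z_j-\omega y_j|$. Hence $|z_j-\omega y_j|\gtrsim\max(|z_j|,|y_j|)$, and so
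$$|u_j|\max(|z_j|,|y_j|)^{d-1}\le C_d\,|z_j^d-y_j^d|.\tag{3.2}$$

We prove $|u_j|\le C_1\varepsilon\delta^{1-d}$ by downward induction, with $C_1$ chosen below. Suppose this holds for $i\le j\le n$. Then $|u_j|\le C_1\kappa\delta$. If $C_1\kappa$ is small, then for $i\le j<n$ we have
$$|y_j|\ge\delta/2,\qquad |f'(y_j)|\le\lambda\min(|Q_j|,|f_c'(z_j)|).$$
Apply (3.1), together with (E3) for $f$ at scale $\delta/2$. Since $\lambda_1/\lambda>1$, we obtain
$$|u_i|\le C_2\,\varepsilon\max\big(1,|y_i-a|/\delta^d\big)^{1-1/d},\tag{3.3}$$
where $C_2$ does not depend on $C_1$.

If $i\ge1$, then $|y_i-a|=|y_{i-1}|^d$ and $|z_{i-1}|\ge\delta$. Therefore
$$|z_{i-1}^d-y_{i-1}^d|\le|u_i|+\varepsilon\le(C_2+1)\,\varepsilon\delta^{1-d}\max(|z_{i-1}|,|y_{i-1}|)^{d-1}.$$
By (3.2), the induction closes with $C_1=C_d(C_2+1)$ and $\kappa$ small.

If $|z_0-c|\le\delta^d$, then (3.3) gives
$$|y_0-a|\le(1+\kappa)\delta^d+C_2\kappa\max(\delta^d,|y_0-a|).$$
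This proves the last assertion for small $\kappa$. ∎

From now on, $\beta=\alpha/(4d)$.

**Proposition 6.** *There is $\delta_1>0$ such that the following hold for all $c$ close to $a$ and all $0<\delta\le\delta_1$.*

1. *If $\delta^d\ge\varepsilon/\kappa$, every $\delta$-return of $f_c$ satisfies $|Df_c^{n-1}(z_1)|\ge\lambda^n\delta^{1-d-\alpha}$.*
2. *If $\delta^d\ge\varepsilon^{1+4\beta}$, then $f_c$ satisfies (E1)–(E3) with $\mu=\lambda$ and a constant independent of $c$ and $\delta$.*

*Proof.* (1) Apply Lemma 5 to $z_1,\dots,z_n$, obtaining $y_1,\dots,y_n$. A preimage $y_0$ of $y_1$ satisfies $|y_0|\le2\delta$. Lemma 2 at scale $2\delta$ gives
$$|Df_c^{n-1}(z_1)|\ge\lambda^n(2\delta)^{1-d-2\alpha}.$$
This suffices if $\delta_1\le\delta_0/2$ is small.

(2) We may assume $c\neq a$. Put $\eta=(\varepsilon/\kappa)^{1/d}$, and take $c$ so close to $a$ that $\eta\le\delta_1$. We verify the hypotheses of Lemma 4 with $\bar\delta=\delta_1$. Condition (O) follows from Lemmas 3 and 5. Condition (R) for $s\ge\eta$ follows from part 1.

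Let $\delta\le s<\eta$. Since $4\beta<\alpha/(d-1)$, we have $s^{d-1}\ge\eta^{d-1+\alpha}$ for small $\varepsilon$. Cut an $s$-return at its visits to $\overline{D_\eta}$. This gives $k\ge1$ consecutive $\eta$-returns, and each interior cut point contributes a factor at least $s^{d-1}$. By part 1,
$$|Df_c^{n-1}(z_1)|\ge\lambda^n\,\eta^{-k(d-1+\alpha)}\,s^{(k-1)(d-1)}\ge\lambda^ns^{1-d}.\qquad∎$$

**Corollary 7.** *Suppose that $c\to a$, $\delta\to0$ and $n\to\infty$, where $n=\infty$ is allowed. Suppose also that $\delta^d\ge\varepsilon^{1+4\beta}$, that $|w-c|=O(\delta^d)$, and that $|f_c^j(w)|\ge\delta$ for $0\le j<n$. Then*
$$\sum_{k=0}^n\frac1{Df_c^k(w)}\longrightarrow T.$$

*Proof.* Each term tends to $1/Df^k(a)$. By (E3), the terms are uniformly $O(\lambda^{-k})$. Apply dominated convergence. ∎

## 4. The asymptotic formula

For $k=1,2$, let $\Omega_k=\{c\notin M:\Delta(c)\ge\varepsilon^{1+k\beta}\}$. In this section we prove (1.2) as $c\to a$ in $\Omega_1$. Section 5 shows that the ray eventually lies in $\Omega_1$. We write $\Delta=\Delta(c)$.

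**Step 1: $h(c)\gtrsim\Delta$ for $c\in\Omega_2$ close to $a$.**

Let $\eta=(\varepsilon/\kappa)^{1/d}$. We claim that the $f_c$-orbit of $c$ avoids $\overline{D_\eta}$. Otherwise let $n$ be its first entry time, and put $\xi(c')=f_{c'}^n(c')$. Since $0$ is not periodic for $f$, we have $n\to\infty$ as $c\to a$. Proposition 6(1), Corollary 7 and $T\ne0$ give
$$|\xi'(c)|=|Df_c^n(c)|\,\Big|\sum_{k=0}^n\frac1{Df_c^k(c)}\Big|\gtrsim\eta^{1-d-\alpha}.$$

The function $\xi$ has no zeros outside $M$. On $D(c,\Delta/2)$, Harnack's inequality gives
$$G_{c'}(\xi(c'))=d^nG_M(c')\le3d^nG_M(c)=3G_c(\xi(c))\lesssim1.$$
So $|\xi|<R$ on this disc, for a constant $R$. The gradient estimate for the positive harmonic function $\log(R/|\xi|)$ gives $|\xi'(c)|\lesssim\eta\log(1/\eta)/\Delta$. Therefore
$$\Delta\lesssim\eta^{d+\alpha}\log(1/\eta)\asymp\varepsilon^{1+4\beta}\log(1/\varepsilon).$$
This is impossible in $\Omega_2$ near $a$, and the claim follows.

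Corollary 7 now gives $T_c(c)\to T$, and (2.4) completes the step.

**Step 2: $h(c)\le(|T|+o(1))\Delta$ in $\Omega_1$.**

Let $c_*\in\partial M$ be a nearest point to $c$. The segment $[c,c_*]$ lies within $2\varepsilon$ of $a$. Put $h_0=(2\varepsilon)^{1+4\beta}$. Then $h_0=o(\Delta)$, so $h(c)>h_0$ by Step 1.

Suppose that $h>h_0$ on $[c,c_*)$. Repelling periodic points persist and are dense in the Julia set, so $h(c_*)\ge h_0$. By (E1) with $\delta^d=h_0$, the map $f_{c_*}$ is expanding on its Julia set. This contradicts $c_*\in\partial M$. Since $h$ is continuous outside $M$, there is thus a first point $c_1\in[c,c_*)$ with $h(c_1)=h_0$.

Persistence of repelling points also shows that $h(c')\to0$ as $c'\to a$. For $c'\in[c,c_1]$, let $x\in J_{c'}$ be a nearest point to $c'$. Corollary 7 with $\delta^d=h(c')$ gives $T_{c'}(x)=T+o(1)$, uniformly in $c'$.

Following the motion of $x$ and using (2.1), we see that the upper Dini derivative of $h$ at $c'$, in any direction, is at most $|T|+o(1)$. Moving from $c_1$ to $c$ gives
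$$h(c)\le h_0+(|T|+o(1))\Delta.$$

**Step 3: $h(c)\ge(|T|-o(1))\Delta$ in $\Omega_1$.**

Suppose that $h(c)\le(1-\tau)|T|\Delta$ along a sequence, for a fixed $\tau>0$. Continue a nearest point $x\in J_c$ holomorphically over $D(c,\Delta)$. Put
$$u(c')=c'-x(c'),\qquad c_2=c-u(c)/T.$$
On $[c,c_2]$ we have $\Delta(c')\ge\tau\Delta$ and $|c'-a|\le2\varepsilon$. So this segment eventually lies in $\Omega_2$, and Step 1 gives $h(c')\gtrsim\tau\Delta$ on it.

Move from $c$ towards $c_2$. As long as $|u|\le2|T|\Delta$, Corollary 7 with $\delta^d\asymp\tau\Delta$ gives $u'=T+o(1)$. Hence
$$u(c')=u(c)+T(c'-c)+o(\Delta).$$
This keeps $|u|$ below $2|T|\Delta$, so the formula holds on the whole segment. Thus $u(c_2)=o(\Delta)$, contradicting $|u(c_2)|\ge h(c_2)\gtrsim\tau\Delta$.

Steps 2 and 3 prove the second formula in (1.2).

**Step 4: the speed.**

Let $\sigma=h(c)^{1/d}=\operatorname{dist}(0,J_c)$. Proposition 6(2) applies with $\delta=\sigma$. So for $z\in J_c$, the terms of
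$$-\sigma^{d-1}\frac{dz}{dc}=\sum_{n\ge1}\frac{\sigma^{d-1}}{Df_c^n(z)}\tag{4.1}$$
are uniformly $O(\lambda^{-n})$, and we may pass to limits term by term.

Take a sequence $c\to a$ in $\Omega_1$, and points $z\in J_c$ converging to some $y$. If the $f$-orbit of $y$ misses $0$, every term tends to $0$.

Otherwise $f^m(y)=0$ for exactly one $m\ge0$. Along a subsequence, $(\sigma/f_c^m(z))^{d-1}\to\omega$ with $|\omega|\le1$. The terms with $n\le m$ tend to $0$. The term with $n=m+1+k$ tends to $\omega/(d\,Df^m(y)\,Df^k(a))$. So (4.1) tends to
$$\frac{\omega T}{d\,Df^m(y)}.$$
By compactness, $\limsup\sigma^{d-1}V(c)\le\Lambda|T|/d$.

Conversely, fix $y$ with $f^m(y)=0$. Since $Df^m(y)\ne0$, we can pull back a point of $J_c$ nearest to $0$ and obtain $z\in J_c$ with $z\to y$ and $|f_c^m(z)|=\sigma$. For these points $|\omega|=1$. Taking the supremum over $y$, we conclude that
$$\sigma^{d-1}V(c)\to\Lambda|T|/d.$$
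Since $\sigma^d\sim|T|\Delta$, this is the first formula in (1.2). ∎

## 5. The rays

The next lemma says that the basin of infinity of $f$ is a John domain up to a logarithm.

**Lemma 8.** *There is $A>0$ such that, for all $\vartheta$ and all small $t$,*
$$\operatorname{diam}\gamma_{a,\vartheta}[0,t]\lesssim t\,|\gamma_{a,\vartheta}'(t)|\,\log^A(1/t).$$

*Proof.* Choose $N$ with $1\le d^Nt<d$. For $0\le j\le N$, put
$$w_j=f^j(\gamma_{a,\vartheta}(t)),\qquad X_j=f^j(\gamma_{a,\vartheta}[0,t]),\qquad \ell_j=\max_{x\in X_j}|x-w_j|.$$
By (F3), $\ell_j\lesssim d^{-\nu(N-j)}$. Also $t|\gamma_{a,\vartheta}'(t)|\,|Df^N(w_0)|\asymp1$. So it suffices to prove $\ell_0|Df^N(w_0)|\lesssim N^A$.

We claim that
$$\ell_j|f'(w_j)|\le\ell_{j+1}\exp\big(C\min(1,\ell_j/|w_j|)\big).\tag{5.1}$$
Fix a small $\tau=\tau(d)>0$. There are three cases.

- If $\ell_j\le\tau|w_j|$, use Taylor's formula at $w_j$.
- If $\tau|w_j|<\ell_j<3|w_j|$, the connected set $X_j$ contains a point at distance $\tau|w_j|$ from $w_j$. Hence $\ell_{j+1}\gtrsim|w_j|^d$.
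- If $\ell_j\ge3|w_j|$, a farthest point $x\in X_j$ from $w_j$ has $|x|\ge2\ell_j/3\ge2|w_j|$. Hence $\ell_{j+1}\ge|x|^d/2\gtrsim\ell_j|w_j|^{d-1}$.

This proves (5.1).

Call $j<N$ *bad* if $|w_j|\le d^{-\nu(N-j)/2}$. The sum of $\ell_j/|w_j|$ over the other indices is bounded.

If $j<j'$ are bad, then $w_j$ and $w_{j'}$ both lie in $\overline{D_\delta}$, where $\delta=d^{-\nu(N-j')/2}$. When $N-j'$ exceeds a constant, Lemma 2 gives $j'-j\ge b\log(1/\delta)$. Thus
$$N-j\ge(1+b')(N-j')$$
for a constant $b'>0$. So there are $O(\log N)$ bad indices. Multiplying the inequalities (5.1) finishes the proof. ∎

**Lemma 9.** *If $\Gamma_\theta$ lands at $a$, then so does $\gamma_{a,\theta}$.*

*Proof.* Let $x_\vartheta=\gamma_{a,\vartheta}(0)$, and fix $0<r<r_0/2$. Choose $N$ so that the bound in (F2) is at most $r/2$. Choose $t_1\le1$ so that the bound in (F3) is at most $r/4$, and put $t_2=d^{-N}t_1$. We claim that, for $c$ close to $a$,
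$$|\gamma_{c,\vartheta}(s)-x_\vartheta|\le r\qquad\text{for all }\vartheta\text{ and }G_c(0)<s\le t_1.$$

For $s\in[t_2,t_1]$ this holds with $r/2$ in place of $r$, by continuity in $c$.

For smaller $s$, we may assume by induction that the claim holds on $[d^Ns,t_1]$. Let $X=\gamma_{c,\vartheta}[s,t_2]$. Then $f_c^N(X)$ lies within $r$ of $x_{d^N\vartheta}$. All these arcs lie in a fixed bounded set, on which $|f_c^N-f^N|<r$ for $c$ close to $a$. Hence $f^N(X)\subset D(x_{d^N\vartheta},2r)$, and (F2) gives $\operatorname{diam}X\le r/2$. One endpoint of $X$ is within $r/2$ of $x_\vartheta$, so the claim follows.

Now take $c=\Gamma_\theta(s)=\gamma_{c,\theta}(s)$ and let $s\to0$. This gives $|a-x_\theta|\le r$, and $r$ was arbitrary. ∎

### Proof of Theorems B and A

Write $\gamma_c=\gamma_{c,\theta}$, so that $\gamma=\gamma_a$. For small $t$, put
$$r=r(t)=\max_{0\le s\le t}|\gamma(s)-a|,\qquad \delta=\delta(t)=r^{(1-\beta)/d}.$$
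By (F3), $r\lesssim t^\nu$, so $\log(1/t)\lesssim\log(1/r)$. Lemmas 8 and 9 give
$$r\lesssim t|\gamma'(t)|\log^A(1/r).\tag{5.2}$$

**Step 1: for small $t$, the $f$-orbits of all points $\gamma(s)$, $s\ge t$, avoid $\overline{D_{\delta(t)}}$.**

Suppose that the orbit of $w_0=\gamma(t)$ first enters $\overline{D_\delta}$ at time $n$. A preimage of $w_0$ also lies in this disc. So Lemma 2 gives $|Df^n(w_0)|\ge\delta^{1-d-\alpha}$.

Since $0\in J$ and $|w_n|\le\delta$, the potential of $w_n$ is small. Applying (2.2) at $w_n$ gives $t|\gamma'(t)|\,|Df^n(w_0)|\le4\delta$. Hence
$$t|\gamma'(t)|\le4\delta^{d+\alpha}=4r^{(1-\beta)(1+4\beta)}\le4r^{1+\beta}.$$
This contradicts (5.2) for all $t$ below some $t_0$.

The assertion for all $s\ge t$ follows, because $\delta(\cdot)$ is nondecreasing and $\{G_a\ge t_0\}$ is at positive distance from $0$.

**Step 2: the ray persists over $B=D(a,3r/|T|)$.**

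Let $S$ be the set of $c\in B$ for which $\gamma_c$ is defined on $[t,\infty)$ and
$$|f_c^j(\gamma_c(s))|>\delta/2\qquad(j\ge0,\ s\ge t).$$
This set contains $a$. It is open, since only finitely many $j$ and a compact range of $s$ matter.

Suppose that $c\in B$ and $[a,c)\subset S$. Since $r=o(\delta^d)$, Proposition 6(2) applies on this segment at scale $\delta/2$. By (2.1) and (E1), for $c'\in[a,c)$, $j\ge0$ and $s\ge t$,
$$|f_{c'}^j(\gamma_{c'}(s))-f^j(\gamma(s))|\lesssim r\delta^{1-d}=r^\beta\delta.\tag{5.3}$$
By continuity, (5.3) also holds at $c'=c$ for every $s\ge t$ at which $\gamma_c(s)$ is defined. By Step 1, these orbits avoid $D_{3\delta/4}$. So $\gamma_c$ cannot run into an iterated preimage of $0$ at a potential $\ge t$. Hence $c\in S$.

It follows that $S=B$, and that (5.3) holds throughout $B$.

**Step 3: locating $\Gamma(t)$.**

Let $H(c)=c-\gamma_c(t)$ on $B$. Then $|H(a)|\le r$ and $H'(c)=T_c(\gamma_c(t))$.

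Move along a radius of $B$. As long as $|H|\le\delta^d$, Corollary 7 gives $H'=T+o(1)$, and hence $|H|=O(r)=o(\delta^d)$. So, uniformly on all of $B$,
$$H'(c)=T+o(1),\qquad H(c)=a-\gamma(t)+(T+o(1))(c-a).$$
By Rouché's theorem on the circle $|c-a|=2r/|T|$, the function $H$ has a zero. By the characterization of parameter rays, this zero is $\Gamma(t)$. Therefore
$$\gamma(t)-a=(T+o(1))(\Gamma(t)-a),\qquad T_{\Gamma(t)}(\Gamma(t))=T+o(1).\tag{5.4}$$

**Step 4: derivatives.**

Let $c=\Gamma(t)$, and choose $N$ with $1\le d^Nt<d$. We have
$$\gamma_c'(t)\,Df_c^N(\gamma_c(t))=d^N\gamma_{c,d^N\theta}'(d^Nt),$$
and the same identity holds with $a$ in place of $c$. The ratio of the two right-hand sides tends to $1$, because $\Psi_c\to\Psi_a$ locally uniformly. By (5.3) and Step 1,
$$\frac{Df_c^N(\gamma_c(t))}{Df^N(\gamma(t))}=\prod_{j<N}\big(1+O(r^\beta)\big)\to1,$$
since $N\lesssim\log(1/r)$. Thus $\gamma_c'(t)/\gamma'(t)\to1$. Now (2.3) and (5.4) give $\gamma'(t)/\Gamma'(t)\to T$.

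By (2.2) and (F3), $|\gamma'(t)|\lesssim t^{\nu-1}$. So both tails have finite length, and the ratio of their lengths tends to $|T|$. This proves Theorem B(1).

By (5.4), $\rho(t)\asymp r(t)$. By (2.2), $\Delta(\Gamma(t))\asymp t|\gamma'(t)|$. So (5.2) gives Theorem B(2). Since $x/\log^A(1/x)$ is increasing, it follows that on the ray
$$\Delta(c)\gtrsim\varepsilon/\log^A(1/\varepsilon).\tag{5.5}$$
In particular, the ray eventually lies in $\Omega_1$. With Section 4, this proves Theorem A. ∎

## 6. Proof of Theorem C

The two inequalities follow from Theorem A, (5.5) and $\Delta\le\varepsilon$.

By Theorem A, the bound (1.1) is equivalent to $\Delta\gtrsim\varepsilon$ on the ray. By (2.2) and Theorem B(1), this is equivalent to
$$t|\gamma'(t)|\gtrsim|\gamma(t)-a|\qquad\text{for small }t.\tag{6.1}$$

Suppose that $0$ is not recurrent, so that $\inf_j|f^j(a)|>0$. In the proof of Lemma 8 with $\vartheta=\theta$, we have
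$$|w_j-f^j(a)|\le\ell_j\lesssim d^{-\nu(N-j)}.$$
Hence only boundedly many indices are bad, and that proof gives (6.1).

Now suppose that $0$ is recurrent and that (6.1) holds. By (2.2), $\operatorname{dist}(\gamma(t),J)\gtrsim|\gamma(t)-a|$. Pulling back by $f$, we find $\tau>0$ such that
$$\text{every small circle about }0\text{ contains a point }z\text{ with }\operatorname{dist}(z,J)\ge\tau|z|.\tag{6.2}$$
This contradicts the non-porosity of $J$ at a recurrent critical point, due to Rivera-Letelier [RL3, Lemma 6]. Here is a direct argument.

Call a closed set $X\subset\mathbb C$ a *tangent* if $\mu_kJ\to X$ in the local Hausdorff topology, for some complex numbers $\mu_k\to\infty$. Tangents exist by compactness. They meet every circle about $0$, because $J$ is connected.

We claim that if $X$ is a tangent, then so is $\{z:z^d\in X\}$. Put $s=1/|\mu_k|$. By Lemma 1, we can choose $K=K_k\to\infty$ so slowly that all components of $f^{-m}(D_{Ks})$, $m\ge1$, containing $0$ lie in $D_{s/K}$. By recurrence, there is a first $n\ge1$ with $f^n(0)\in D_{s/K}$. The branch $g$ of $f^{-(n-1)}$ with $g(f^n(0))=a$ is then univalent on $D_{Ks}$.

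Put $\mu_k'=\mu_kDf^{n-1}(a)$, so that $\mu_k'\to\infty$. The map $x\mapsto\mu_k'(g(x/\mu_k)-a)$ is univalent on $D_K$. It vanishes, with derivative $1$, at the point $\mu_kf^n(0)$, which tends to $0$. By Koebe's theorem these maps converge locally uniformly to the identity. Complete invariance of $J$ gives $\mu_k'(J-a)\to X$. Hence $(\mu_k')^{1/d}J\to\{z:z^d\in X\}$, proving the claim.

Iterating the claim, we obtain tangents that are invariant under rotations of arbitrarily high order and meet the unit circle. But by (6.2), every tangent misses an open disc of radius $\tau$ centred on the unit circle. This is a contradiction. ∎

## 7. Proof of Theorem D

Call $z(s)=\pi_s(x)$, for $x\in J_{\Gamma(1)}$, a *trajectory*. Fix a small $t$ and write $\rho=\rho(t)$. By Theorem A and (2.2), for $s\le t$,
$$|z'(s)|\lesssim\frac{\Delta(\Gamma(s))^{1/d}}s\lesssim\frac{\min(\rho,s^\nu)^{1/d}}s.$$
Splitting the integral at $s=\rho^{1/\nu}$ gives
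$$\int_0^t|z'(s)|\,ds\lesssim\rho^{1/d}\log(1/\rho).\tag{7.1}$$

So $\pi_s$ converges uniformly to a continuous map $\pi_0$ with $\pi_0\circ f_{\Gamma(1)}=f\circ\pi_0$. Its image is compact and forward invariant, so it lies in $J$. The image contains every repelling periodic point of $f$, because the continuation of such a point is a trajectory for small $s$. Hence $\pi_0$ is onto.

It remains to remove the logarithm and to prove the lower bound. Put $\eta=\rho^{1/d}\log^2(1/\rho)$. For $s\le t$, let
$$c=\Gamma(s),\qquad z_j=f_c^j(z(s)),\qquad y_j=f^j(z(0)),$$
and use the notation of (3.1). Forward images of trajectories are trajectories, so (7.1) gives $u_j=o(\eta)$, uniformly in $j$. Thus $Q_j=(1+o(1))f'(y_j)$ whenever $|y_j|>\eta$.

Consequently, along orbit segments outside $\overline{D_\eta}$, the estimates of Lemma 2 and (E1)–(E3) for $f$ hold for products of the $Q_j$, with $\lambda$ in place of $\lambda_1$. Below we allow $n=\infty$. In that case the last term of (3.1) is absent, by (E1).

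*Case 1: $|y_0|\le\eta$.* Let $n\ge1$ be the next index with $|y_n|\le\eta$. Apply (3.1) with $i=1$. By Lemma 2, its last term is $O(\eta^{d+\alpha})=o(\rho)$. Therefore
$$z(s)^d-y_0^d=u_1-(c-a)=-(c-a)\Big(1+\sum_{k=1}^{n-1}\frac1{Q_1\cdots Q_k}\Big)+o(\rho).\tag{7.2}$$
By (E3), the sum is bounded. So, for every $s\le t$, the point $z(s)$ lies within $C\rho^{1/d}$ of one of the $d$ roots of $z^d=y_0^d$. Since the trajectory is connected, $|z(s)-y_0|\lesssim\rho^{1/d}$.

*Case 2: $|y_0|>\eta$.* Let $n$ be the first index with $|y_n|\le\eta$. Apply (3.1) with $i=0$, then (E1), (E2) and Case 1. This gives
$$|u_0|\lesssim\rho\,\eta^{1-d}+|u_n|\lesssim\rho^{1/d}.$$

This proves the upper bound.

For the lower bound, take a trajectory with $y_0=0$. Then $n\to\infty$ as $t\to0$, and the bracket in (7.2) tends to $T$ by dominated convergence. Choose $s\le t$ with $|\Gamma(s)-a|=\rho$. Then $|z(s)-z(0)|^d\sim|T|\rho$. ∎
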